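\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Sw}{\mathcal{D}}
\newcommand{\weight}{\mathcal{W}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\len}{\operatorname{len}}

\title[Regularized modified log-Sobolev inequalities: short proofs]{Regularized modified log-Sobolev inequalities, and the switch chain: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tikhomirov and Youssef showed that, up to a universal factor, the Modified log-Sobolev Inequality (MLSI) for a reversible Markov chain only has to be checked on functions with controlled ratios at adjacent states. We give a half-page proof of this theorem, with better parameters. The proof minimizes one functional over a cube and computes one partial derivative at the minimizer. Their comparison theorem for MLSI constants follows from the Cauchy--Schwarz inequality. We also give a short direct proof of their application, the bound $O_d(n)$ on the MLSI constant of the switch chain on $d$--regular bipartite graphs. That proof is an induction on the number of left vertices, and uses no canonical paths.
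\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible Markov generator $Q$ on a finite set $\Omega$ with $|\Omega|\geq2$, reversible with respect to a probability measure $\pi$. The total jump rate from each state is assumed to be at most one\footnote{This normalization is tacit in \cite{TY}, where it enters the proof of Lemma~2.3. Some normalization is necessary, since the parameter $\Upsilon$ below changes when time is rescaled. Statements of \cite{TY} are numbered as in its arXiv version.}. For $a,b>0$ put $\Phi(a,b):=(a-b)\log\frac ab$, and for $f:\Omega\to(0,\infty)$ let
$$
\Ent_\pi(f):=\Exp_\pi\Big[f\log\frac{f}{\Exp_\pi f}\Big],\qquad
\Dir(f,\log f):=\frac12\sum_{x,y\in\Omega}\pi(x)Q(x,y)\,\Phi\big(f(x),f(y)\big).
$$
The {\it Modified log-Sobolev Inequality (MLSI)} with constant $\alpha$ asserts that
\begin{equation}\label{eq: mlsi}
\Ent_\pi(f)\leq\alpha\,\Dir(f,\log f)
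\end{equation}
for all positive $f$. The least such $\alpha$ is denoted by $\alpha_{MLSI}(Q)$. It is always finite, and it controls the total variation mixing time of the continuous-time chain (see \cite{DS96,BT}):
\begin{equation}\label{eq: mix}
t_{mix}(Q,\varepsilon)\leq\alpha_{MLSI}(Q)\Big(\log\log\frac1{\min_x\pi(x)}+\log\frac1{2\varepsilon^2}\Big).
\end{equation}

The canonical path method \cite{DS93,DS96} transfers Poincar\'e and log-Sobolev inequalities from one chain to another. It does not apply directly to the MLSI, because $\Phi(a,c)$ is not bounded by any multiple of $\Phi(a,b)+\Phi(b,c)$. Tikhomirov and Youssef \cite{TY} got around this by restricting the test functions. Call two states $x,y$ {\it adjacent} if $Q(x,y)>0$, and call a positive function $f$ {\it $r$--regular} if $f(x)\leq rf(y)$ for all adjacent $x,y$. The {\it $r$--regularized MLSI constant} $\alpha_r(Q)$ is the least $\alpha$ such that \eqref{eq: mlsi} holds for all $r$--regular $f$. Let $p$ be the smallest positive entry of $Q$, let $\Delta$ be the largest number of neighbors of a state, and set
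$$
\gamma:=\frac{\max_x\pi(x)}{\min_x\pi(x)},\qquad\Upsilon:=\frac{16\gamma^2\Delta}{p}.
$$
The main theorem of \cite{TY} states that $\alpha_{MLSI}(Q)\leq C\alpha_\Upsilon(Q)$ for a universal constant $C$. We prove it in the following stronger form. Here $B_x$ denotes the set consisting of $x$ and its neighbors.

\begin{theor}[{cf.\ \cite[Theorem~1.1]{TY}}]\label{th: reg}
Define
$$
\rho:=\max_{x\in\Omega}\frac{\pi(B_x)}{\pi(x)}\quad\text{and}\quad r_0:=\frac{10+2\log\rho}{p}.
$$
Then for every $r\geq r_0$, and in particular for $r=\Upsilon$,
$$
\alpha_{MLSI}(Q)\leq\alpha_r(Q)+\tfrac14\leq2\alpha_r(Q).
$$
\end{theor}

The value $r=\Upsilon$ is admissible because $\rho\leq1+\gamma\Delta$, so that $r_0\leq12\gamma\Delta/p\leq\Upsilon$. Reversibility also gives $\pi(y)/\pi(x)\leq Q(x,y)/p$ for adjacent $x,y$. Hence $\rho\leq1+1/p$, and $r_0$ is at most of order $p^{-1}\log(2/p)$, whatever the value of $\gamma$.

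The proof in \cite{TY} replaces $f$ by its smallest regular majorant. It then needs two separate comparisons, one for the Dirichlet forms and one for the entropies. Both trace each modified value back along a geodesic to the state that caused the modification, and sum over all distances. Salez, Tikhomirov and Youssef \cite[Theorem~2]{STY} streamlined that argument; for chains with unit total jump rates, they obtain $\alpha_{MLSI}\leq3\alpha_r$ with $r=4/p^2$. Theirs is the simplest earlier proof known to us. The work closest in spirit to ours is that of Salez and Youssef \cite{SY}, who showed that extremizers of the {\it classical} log-Sobolev inequality are automatically regular. They combine the Euler--Lagrange equation with a diameter bound derived from the Herbst argument. In their applications, chains without a non-constant extremizer are treated separately.

We take from \cite{SY} the principle that optimality forces regularity, and from \cite[Lemma~2.4]{TY} and \cite{STY} the idea of testing the entropy against a function $h$ which is bounded below. The new step is to fix $h$ first, and then to minimize $\alpha\,\Dir(g,\log g)-\Exp_\pi[gh]$ over all $g$ in a cube. A minimizer exists by compactness, and the lower bound on $h$ makes its regularity a computation at a single state. The majorant, the two comparisons, the diameter bound and the degenerate case are all avoided.

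To state the comparison theorem, let $(\tilde\pi,\tilde Q)$ be a second reversible chain on $\Omega$. A {\it $(Q,\tilde Q)$--flow} assigns weights $\weight(P)\geq0$ to the $Q$--paths $P$ whose endpoints are $\tilde Q$--adjacent, so that the paths from $x$ to $y$ have total weight $\tilde\pi(x)\tilde Q(x,y)$. Set
$$
A(\weight,r):=\max_{(x,y):\,Q(x,y)>0}\ \frac1{\pi(x)Q(x,y)}\sum_{P\ni(x,y)}\weight(P)\big(1+(\len(P)-1)^2\log r\big).
$$

\begin{theor}[{\cite[Theorem~1.2]{TY}}]\label{th: comp}
If $\weight$ is a $(Q,\tilde Q)$--flow and $\pi\leq a\tilde\pi$ pointwise, then for every $r\geq2$,
$$
\alpha_r(Q)\leq4a\,A(\weight,r)\,\alpha_{MLSI}(\tilde Q).
$$
\end{theor}

Taking $r\geq r_0$ and applying Theorem~\ref{th: reg}, one obtains a comparison of the unrestricted constants\footnote{In the arXiv statement of \cite[Theorem~1.2]{TY}, the constant of $\tilde Q$ in the conclusion carries a subscript $r$. The hypothesis and the proof there concern the unrestricted constant, as here.}.

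These two theorems were applied in \cite{TY} to the {\it switch chain}, whose study goes back to \cite{KTV}. A {\it switching} of a simple bipartite graph replaces two edges $(u,a),(v,b)$ by $(u,b),(v,a)$, provided the latter two are absent. We write $G\sim G'$ if $G$ and $G'$ differ by a switching. Let $\Omega^B_n(d)$ be the set of simple $d$--regular bipartite graphs with $n$ labelled vertices on each side, equipped with the uniform measure. The generator $Q_{sw}$ moves from $G$ to each $G'\sim G$ at rate $\binom{nd}2^{-1}$.

\begin{theor}[{\cite[Theorem~1.3]{TY}}]\label{th: switch}
For $2\leq d\leq n/2$, the switch chain on $\Omega^B_n(d)$ has $\alpha_{MLSI}(Q_{sw})\leq C_d\,n$, with $C_d$ depending on $d$ alone.
\end{theor}

Since $|\Omega^B_n(d)|\leq2^{n^2}$, inequality \eqref{eq: mix} recovers the mixing time bound of \cite{TY}.

\begin{cor}
For fixed $d\geq2$, we have $t_{mix}(Q_{sw},\frac14)=O_d(n\log n)$.
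\end{cor}

The original proof of Theorem~\ref{th: switch} builds an auxiliary chain and a flow. It imports from the long paper \cite{TY23} a classification of multigraphs, a system of paths, and the congestion estimates for these paths. More recently, Fu, Qin and Wang \cite{FQW} proved polynomial mixing for all bipartite degree sequences by conditioning on all but three left vertices. Robertson \cite{Rob} proved $O(n\log n)$ mixing for the non-bipartite chain with bounded degrees, using high-dimensional expansion. The main results of these two papers concern the spectral gap and the mixing time rather than the MLSI.

Our proof of Theorem~\ref{th: switch} needs no paths, and is independent of Theorems~\ref{th: reg} and~\ref{th: comp}. It follows the martingale method of Lee and Yau \cite{LY}, which Gao and Quastel \cite{GQ} and Goel \cite{G} used to prove the MLSI for random transpositions. We expose the neighborhood of one left vertex at a time. Forbidden switchings cause a loss at each step, proportional to the average overlap $\kappa$ of the remaining neighborhoods. The key observation is that removing a random vertex decreases $\kappa$ at a proportional rate, so a factor $e^{\lambda\kappa}$ in the induction hypothesis cancels the loss. The general idea that random conditioning weakens interactions is familiar from spin systems \cite{CLV}. Apart from standard facts about entropy and the finiteness of MLSI constants, the only result we quote is Ryser's theorem \cite{Ryser} that switchings connect any two simple bipartite graphs with the same degrees. The dependence of $C_d$ on $d$ is left unspecified in \cite{TY}, and the one given by our argument is very poor.

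Sections~\ref{sec: reg}, \ref{sec: comp} and~\ref{sec: switch} contain the proofs of Theorems~\ref{th: reg}, \ref{th: comp} and~\ref{th: switch}, and can be read in any order.

\section{MLSI and regular minimizers}\label{sec: reg}

We use the following consequence of Jensen's inequality (see \cite[Chapter~4]{BLM}): for every positive $g$,
\begin{equation}\label{eq: dual}
\Exp_\pi[gh]\leq\Ent_\pi(g)\qquad\text{whenever }\Exp_\pi e^h=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th: reg}]
Write $\alpha:=\alpha_r(Q)$, and let $K:=I+Q$, a stochastic matrix. Fix a positive function $f$ with $\Exp_\pi f=1$, and set
$$
h:=\log\frac{1+4\alpha f}{1+4\alpha}.
$$
Then $\Exp_\pi e^h=1$ and $h\geq-4\alpha$. Moreover, $h\geq\frac{4\alpha}{1+4\alpha}\log f$ by concavity of the logarithm. Let $g$ minimize
$$
J(g):=\alpha\,\Dir(g,\log g)-\Exp_\pi[gh]
$$
over the cube $[\min f,\max f]^\Omega$. It is enough to show that $g$ is $r$--regular. Indeed, in that case $J(f)\geq J(g)\geq0$, by \eqref{eq: dual} and the definition of $\alpha$. Hence
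$$
\Ent_\pi(f)\leq\frac{1+4\alpha}{4\alpha}\,\Exp_\pi[fh]\leq\Big(\alpha+\frac14\Big)\Dir(f,\log f).
$$

Let $M$ be the maximum of $Kg/g$, attained at a state $x$. Then
\begin{equation}\label{eq: harnack}
K(y,z)\,g(z)\leq M\,g(y)\qquad\text{for all }y,z\in\Omega.
\end{equation}
Thus $g$ is $(M/p)$--regular, and we need to check that $M\leq10+2\log\rho$. We may assume $M>1$. Then $g(x)<Kg(x)\leq\max f$, so the coordinate $g(x)$ can be increased within the cube. By minimality,
$$
0\leq\frac1{\alpha\pi(x)}\frac{\partial J}{\partial g(x)}
=\sum_yK(x,y)\log\frac{g(x)}{g(y)}+1-M-\frac{h(x)}\alpha.
$$
By Jensen's inequality, reversibility and \eqref{eq: harnack}, the sum on the right is at most
$$
\log\sum_yK(x,y)\frac{g(x)}{g(y)}
=\log\sum_{y\in B_x}\frac{\pi(y)}{\pi(x)}\cdot\frac{K(y,x)\,g(x)}{g(y)}\leq\log(\rho M).
$$
Therefore $M\leq5+\log\rho+\log M\leq5+\log\rho+M/2$, as required.

Finally, $\alpha\geq\frac14$. To see this, apply \eqref{eq: mlsi} to $1+\varepsilon u$, where $u\neq0$ has mean zero. This function is $r$--regular for small $\varepsilon$, and letting $\varepsilon\to0$ gives $\frac12\Exp_\pi u^2\leq\alpha\,\Exp_\pi[u(u-Ku)]\leq2\alpha\,\Exp_\pi u^2$.
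\end{proof}

\section{Comparison of MLSI constants}\label{sec: comp}

For regular functions one can pass to square roots, as observed in \cite[Lemma~1]{STY}, and then the classical argument of \cite{DS93} applies. This section only combines these two ideas. For distinct $s,t>0$ and $\theta:=\frac14|\log\frac st|$, we have $\Phi(s,t)=4\theta\coth\theta\cdot(\sqrt s-\sqrt t)^2$. Since $1\leq\theta\coth\theta\leq1+\theta$,
\begin{equation}\label{eq: sqrt}
4(\sqrt s-\sqrt t)^2\leq\Phi(s,t)\leq\big(4+\big|\log\tfrac st\big|\big)(\sqrt s-\sqrt t)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th: comp}]
Let $f$ be $r$--regular for $Q$, and let $P$ be a $Q$--path of length $T$ from $x$ to $y\neq x$. We claim that
\begin{equation}\label{eq: path}
\Phi\big(f(x),f(y)\big)\leq4\big(1+(T-1)^2\log r\big)\sum_{(z,z')\in P}\Phi\big(f(z),f(z')\big),
\end{equation}
where each directed edge of $P$ is counted once. Erasing loops can only decrease the right side, so we may assume that $P$ has none. The case $T=1$ is trivial. For $T\geq2$, apply the upper bound in \eqref{eq: sqrt}, then the Cauchy--Schwarz inequality to the increments of $\sqrt f$ along $P$, and then the lower bound in \eqref{eq: sqrt}. This gives \eqref{eq: path} with the factor
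$$
(4+T\log r)\,T/4\leq(2+\log r)(T-1)^2\leq4(T-1)^2\log r,
$$
which proves the claim.

Summing \eqref{eq: path} with the weights $\weight(P)$ yields $\tilde\Dir(f,\log f)\leq4A(\weight,r)\,\Dir(f,\log f)$, where $\tilde\Dir$ is the Dirichlet form of $(\tilde\pi,\tilde Q)$. Also $\Ent_\pi(f)\leq a\Ent_{\tilde\pi}(f)$, since $\Ent_\pi(f)=\min_{t>0}\Exp_\pi[f\log\frac ft-f+t]$ and the integrand is non-negative. The MLSI for $\tilde Q$ completes the proof.
\end{proof}

\section{A direct MLSI for the switch chain}\label{sec: switch}

\subsection{Preliminaries}
The degree $d$ is fixed throughout this section. The induction runs over a class of models which is closed under removal of a left vertex. A {\it sequence of order $m$} is a finite sequence $c=(c_a)$ of integers in $[0,d]$ with sum $md$. Let $\Omega_c$ be the set of simple bipartite graphs with left vertices $1,\dots,m$, all of degree $d$, in which each right vertex $a$ has degree $c_a$. We call $c$ {\it feasible} if $\Omega_c\neq\emptyset$. In that case $\pi$ denotes the uniform measure on $\Omega_c$, and for a positive function $f$ on $\Omega_c$ we put
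$$
\Sw(f):=\sum_{G\in\Omega_c}\pi(G)\sum_{G'\sim G}\Phi\big(f(G),f(G')\big).
$$
Write $G_u$ for the neighborhood of the left vertex $u$ in $G$. The {\it overlap}
\begin{equation}\label{eq: kappa}
\kappa=\kappa(c):=\frac1m\sum_{u=1}^m\sum_{v\neq u}|G_u\cap G_v|=\frac1m\sum_ac_a(c_a-1)\leq d^2
\end{equation}
is the same for all $G\in\Omega_c$.

We will use three standard facts about a positive random variable $Y$. First, there is the chain rule $\Ent(Y)=\Ent(\Exp[Y\mid Z])+\Exp\Ent(Y\mid Z)$. Second, Jensen's inequality gives $\Ent(Y)\leq\frac12\Exp\,\Phi(Y,Y')$ for an independent copy $Y'$ of $Y$. Third, if $\Exp Y=1$, then $\Ent(Y)=\Exp\,\varphi(Y)$, where $\varphi(x):=x\log x-x+1\geq0$. Recall also that $\Phi$ is jointly convex.

\begin{lemma}\label{lem: scalar}
For $x,y>0$ and $s\in[0,1]$,
\begin{itemize}
\item[(a)] $\Phi\big(\frac{1+x}2,\frac{1+y}2\big)\leq\frac12\Phi(x,y)$;
\item[(b)] $\Phi\big(\frac{1+x}2,1\big)\leq\varphi(x)$;
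\item[(c)] $\varphi\big(1+s(x-1)\big)\geq\frac12s^2\varphi(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from convexity. For (b), note that $\varphi(x)$ is the integral of $|\log t|$ over the interval with endpoints $1$ and $x$, and that $|\log t|\geq|\log\frac{1+x}2|$ on the half of it next to $x$. For (c), Taylor's formula gives
$$
\varphi\big(1+s(x-1)\big)=s^2(x-1)^2\,I(s),\qquad I(s):=\int_0^1\frac{1-t}{1+ts(x-1)}\,dt.
$$
If $x\geq1$ then $I(s)\geq I(1)$, and if $x<1$ then $I(s)\geq\frac12\geq\frac12I(1)$.
\end{proof}

\subsection{The configuration model}
Given a sequence $c$ of order $m$, an {\it array} is a table with $m$ rows of $d$ cells each, filled so that each letter $a$ occurs $c_a$ times. Let $N:=md$ be the number of cells. We write $w_i$ for the letter in cell $i$ of an array $w$, and $w^{ij}$ for the array obtained by exchanging the letters in cells $i$ and $j$. An array is {\it simple} if no row contains a repeated letter. A simple array defines a graph $G\in\Omega_c$, in which $G_u$ is the set of letters in row $u$. Each graph comes from exactly $(d!)^m$ arrays.

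Let $X$ be a uniform random array, and let $R_1,\dots,R_m$ be its rows. The next two lemmas are standard, and we prove them for completeness. The first is a crude form of the switching estimates in \cite{McKay}. The second is the one-coordinate step of the martingale method for random transpositions (cf.\ \cite{GQ,G}).

\begin{lemma}\label{lem: simple}
There is $\delta>0$ depending only on $d$ such that $\Prob(X\text{ is simple})\geq\delta$ for every feasible $c$.
\end{lemma}
\begin{proof}
If $N<4d^2$, the probability is at least $1/(4d^2)!$, so assume $N\geq4d^2$. Number the cells, and let $S_k$ be the set of arrays in which no two of the first $k$ cells share both their row and their letter. Given $w\in S_{k-1}\setminus S_k$, choose a cell $j$ such that $w_j$ does not occur in the row of $k$, and $w_k$ does not occur in the row of $j$. Each condition excludes at most $d^2$ cells, so there are at least $N/2$ choices, and each of them gives $w^{kj}\in S_k$.

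Conversely, an array $w'\in S_k$ arises from at most $d^2$ pairs $(w,j)$. Indeed, $j$ determines $w$, and the letter $w'_j=w_k$ must still occur in the row of $k$ in $w'$. Thus $|S_{k-1}|\leq(1+2d^2/N)|S_k|$, whence $|S_N|\geq e^{-2d^2}|S_0|$.
\end{proof}

\begin{lemma}\label{lem: array}
For every positive function $g$ on arrays,
$$
\sum_{u=1}^m\Ent\big(\Exp[g(X)\mid R_u]\big)\leq\frac1{2m}\sum_{i,j}\Exp\,\Phi\big(g(X),g(X^{ij})\big),
$$
where the last sum is over ordered pairs of cells.
\end{lemma}
\begin{proof}
Fix $u$, and number the cells so that row $u$ consists of $1,\dots,d$. For $i\leq d$, let $g_i(X):=\Exp[g(X)\mid X_1,\dots,X_i]$. Let $X':=X^{iL}$, where $L$ is uniform on $\{i,\dots,N\}$ and independent of $X$.

Condition on $X_1,\dots,X_{i-1}$. The pair $(X,X')$ is exchangeable. The letter $X'_i=X_L$ is independent of $X$, being a uniform pick from the multiset of remaining letters, which the conditioning has fixed. By exchangeability, $X_i$ is independent of $X'$. Consequently, $g_i(X)$ and $g_i(X')$ are independent and identically distributed, and they are the expectations of $g(X)$ and $g(X')$ given $(X_i,X_i')$. Still under the conditioning, convexity of $\Phi$ gives
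$$
\Ent\big(g_i(X)\big)\leq\tfrac12\Exp\,\Phi\big(g_i(X),g_i(X')\big)\leq\tfrac12\Exp\,\Phi\big(g(X),g(X')\big).
$$
Now average over $X_1,\dots,X_{i-1}$ and sum over $i\leq d$. By the chain rule and the bound $N-i+1\geq m$,
$$
\Ent\big(\Exp[g(X)\mid R_u]\big)\leq\frac1{2m}\sum_{i\text{ in row }u}\ \sum_j\Exp\,\Phi\big(g(X),g(X^{ij})\big).
$$
Summation over $u$ finishes the proof.
\end{proof}

\subsection{The constant extension and the entropy of one neighborhood}
In \cite{TY}, a function on simple graphs is extended to most multigraphs by averaging over endpoints of paths, and to the remaining ones by its mean. We use the mean everywhere, and keep track of the error. Set $\lambda:=8d^2/\delta$.

\begin{prop}\label{prop: row}
Let $c$ be feasible of order $m\geq2$, let $f$ be a positive function on $\Omega_c$, and let $f_u:=\Exp_\pi[f\mid G_u]$. Then
$$
\sum_{u=1}^m\Ent_\pi(f_u)\leq\frac\lambda m\,\Sw(f)+\lambda\kappa\Ent_\pi(f).
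$$
\end{prop}
\begin{proof}
By homogeneity, assume $\Exp_\pi f=1$. Regard $f$ as a function on simple arrays, and define
$$
g(w):=\begin{cases}\frac12\big(1+f(w)\big),&\text{if $w$ is simple};\\ 1,&\text{otherwise.}\end{cases}
$$
Then $\Exp\,g(X)=1$. Put $q:=\Prob(X\text{ is simple})$. We estimate the two sides of Lemma~\ref{lem: array}.

Let $s_u:=\Prob(X\text{ is simple}\mid R_u)$. Given $R_u$, the other rows form a uniform array for a sequence of order $m-1$. So by Lemma~\ref{lem: simple}, either $s_u=0$ or $s_u\geq\delta$. View $f_u$ as a function of $R_u$, equal to $1$ where $s_u=0$. Then $\Exp[g(X)\mid R_u]=1+\frac{s_u}2(f_u-1)$, and Lemma~\ref{lem: scalar}(c) yields
\begin{equation}\label{eq: lower}
\Ent\big(\Exp[g(X)\mid R_u]\big)\geq\frac18\,\Exp\big[s_u^2\,\varphi(f_u)\big]\geq\frac\delta8\,\Exp\big[s_u\,\varphi(f_u)\big]=\frac{\delta q}8\Ent_\pi(f_u).
\end{equation}

Next, split $\sum_{i,j}\Exp\,\Phi(g(X),g(X^{ij}))$ according to which of $X$ and $X^{ij}$ are simple.
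\begin{itemize}
\item If neither is simple, the term vanishes.
\item If both are simple, their graphs are equal or differ by a switching, and each switching corresponds to two ordered pairs $(i,j)$. By Lemma~\ref{lem: scalar}(a), these terms contribute at most $q\,\Sw(f)$.
\item If $X$ is simple and $X^{ij}$ is not, then $i$ and $j$ lie in two different rows of $X$ which have a letter in common. By \eqref{eq: kappa}, each simple $X$ has at most $d^2m\kappa$ such pairs $(i,j)$. By Lemma~\ref{lem: scalar}(b), these terms contribute at most $q\,d^2m\kappa\Ent_\pi(f)$.
\item The terms where only $X^{ij}$ is simple contribute the same amount, by symmetry.
\end{itemize}
Together with \eqref{eq: lower} and Lemma~\ref{lem: array}, this gives
$$
\frac{\delta q}8\sum_{u=1}^m\Ent_\pi(f_u)\leq\frac q{2m}\,\Sw(f)+q\,d^2\kappa\Ent_\pi(f),
$$
and the proposition follows from the choice of $\lambda$.
\end{proof}

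\subsection{Proof of Theorem~\ref{th: switch}}
Let $b_m\geq0$ be the least constant such that
\begin{equation}\label{eq: hyp}
\Ent_\pi(f)\leq b_m\,e^{\lambda\kappa(c)}\,\Sw(f)
\end{equation}
for all feasible $c$ of order $m$ and all positive $f$ on $\Omega_c$. Up to zero entries, there are finitely many such sequences, and each $\Omega_c$ is connected by switchings \cite{Ryser}. Hence every $b_m$ is finite. We will show that $mb_m$ is bounded.

Fix a feasible $c$ of order $m\geq2$ and a positive $f$ on $\Omega_c$. Given $G_u$, the graph obtained from $G$ by removing $u$ is uniform on $\Omega_{c'}$, where $c':=c-\mathbf 1_{G_u}$ has order $m-1$. Its switchings are exactly the switchings of $G$ which do not involve $u$. Write $\kappa_u(G):=\kappa(c')$. Applying \eqref{eq: hyp} conditionally on $G_u$ and summing over $u$, we get
\begin{equation}\label{eq: cond}
\sum_{u=1}^m\Exp_\pi\Ent_\pi(f\mid G_u)\leq b_{m-1}\sum_{G}\pi(G)\sum_{G'\sim G}\Phi\big(f(G),f(G')\big)\sum_{u:\,G_u=G'_u}e^{\lambda\kappa_u(G)}.
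\end{equation}

To bound the innermost sum, fix $G'\sim G$ and let $k_u:=\sum_{v\neq u}|G_u\cap G_v|\leq d^2$. By \eqref{eq: kappa}, we have $\sum_uk_u=m\kappa$ and $(m-1)\kappa_u=m\kappa-2k_u$. So the numbers
$$
t_u:=\lambda(\kappa_u-\kappa)=\lambda\,\frac{\kappa-2k_u}{m-1}
$$
satisfy $\sum_ut_u=-\frac m{m-1}\lambda\kappa\leq-\lambda\kappa$ and $|t_u|\leq\varepsilon:=\frac{2\lambda d^2}{m-1}$. Choose $m_0$, depending only on $d$, such that $2\varepsilon+m\varepsilon^2\leq\frac12$ for all $m>m_0$, and let $m>m_0$. In particular, $\varepsilon\leq1$ and $\lambda\kappa\leq m/2$. A switching changes exactly two of the sets $G_u$, and $e^t\leq1+t+t^2$ for $|t|\leq1$. Therefore
$$
\sum_{u:\,G_u=G'_u}e^{t_u}\leq(m-2)+(-\lambda\kappa+2\varepsilon)+m\varepsilon^2\leq m-\lambda\kappa-\frac32.
$$

By the chain rule, $m\Ent_\pi(f)$ is the sum of $\sum_u\Ent_\pi(f_u)$ and the left side of \eqref{eq: cond}. Using Proposition~\ref{prop: row}, we obtain
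$$
(m-\lambda\kappa)\Ent_\pi(f)\leq\Big(\frac\lambda m+\Big(m-\lambda\kappa-\frac32\Big)b_{m-1}\,e^{\lambda\kappa}\Big)\Sw(f).
$$
Dividing by $m-\lambda\kappa\in[m/2,m]$ shows that $b_m\leq(1-\frac3{2m})b_{m-1}+\frac{2\lambda}{m^2}$. It follows that
$$
mb_m\leq\Big(1-\frac1{2m}\Big)(m-1)b_{m-1}+\frac1{2m}\cdot4\lambda\leq\max\big((m-1)b_{m-1},\,4\lambda\big)
$$
for all $m>m_0$. Thus $B:=\sup_mmb_m$ is finite, and it depends only on $d$.

Finally, take $m=n$ and $c=(d,\dots,d)$. Then $\Omega_c=\Omega^B_n(d)$, and $\Sw(f)=nd(nd-1)\,\Dir(f,\log f)$, where $\Dir$ is the Dirichlet form of $Q_{sw}$. By \eqref{eq: hyp},
$$
\alpha_{MLSI}(Q_{sw})\leq B\,d^2e^{\lambda d^2}\,n,
$$
which proves the theorem.\qed

\end{document}
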